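# Envelopes Beyond All Orders; sharp exponential accuracy of the renormalization group method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurate the envelope function of the renormalization group (RG) method can be made. We treat analytic systems, autonomous or periodically forced, with any number of slow amplitudes and of non-resonant fast modes. We prove that the Borel transforms of the envelope function and of the RG equation continue analytically as far as the first-order RG flow can be followed in certain directions of complex time. The classical residual $O(\epsilon^p)$ is thereby replaced with $O(e^{-\rho/\epsilon})$. The exponent is computed from the first-order RG equation and the unperturbed spectrum alone, and it cannot be improved in general. For the Lorenz model at the onset of convection we obtain the exact rate of divergence of the amplitude equation: for $\sigma=10$, $b=8/3$ its least term is $\exp[-(22\pi/15+o(1))/(r-1)]$.

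## 1. Introduction

The RG method of Chen, Goldenfeld and Oono [1] turns the secular terms of a perturbation series into an equation for slow amplitudes. Kunihiro [2] interpreted that equation as the condition for local solutions to have an envelope. He showed that the envelope function satisfies the original equation uniformly up to $O(\epsilon^p)$ for any fixed $p$, and that it yields an invariant manifold together with the dynamics on it; see also [3]. Error bounds of fixed order were later proved in [4, 5], and the formal structure at all orders is described in [6]. Exponentially small terms have recently been treated by RG arguments for the Airy equation [7].

The series usually diverge, so there is a limit to the accuracy that truncation can give. Three groups of earlier results bear on this limit.

For periodic averaging without fast normal modes, Neishtadt [8] obtained a remainder $O(e^{-c/\epsilon})$; an explicit version for maps is in [9]. Ramis and Schäfke [10] proved that the series is Gevrey-1 and summed it with an incomplete Laplace transform. Treschev [11] used a continuous deformation of the system, in place of the series, to tie $c$ to the complex-time solutions of the averaged equation. His is the closest earlier result to ours.

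When normal modes are present, manifolds that are invariant up to exponentially small terms were constructed in [12, 13], without identifying the best exponent. For one slow variable, Gevrey and Borel methods are well developed [14, 15].

For a particular model with three slow variables, Vanneste [16] related the late terms to poles of the slow flow by formal asymptotics.

In this paper we compute the exponent for general systems. Forcing and normal modes may occur together, there may be any number of slow variables, and the normal eigenvalues may vary, cross, or carry Jordan blocks. We define two numbers $\rho_0(a)\le\rho_+(a)$ from the first-order RG flow through the amplitude $a$, and prove the following.

* The $n$-th coefficients are $O(n!\,\rho^{-n})$ for every $\rho<\rho_0$ (Theorem 5.1).
* Truncation at order $\lfloor\rho/\epsilon\rfloor$ leaves a residual $O(e^{-\rho/\epsilon})$ for every $\rho<\rho_0$. A resummation of the same coefficients does so for every $\rho<\rho_+$ (Theorem 5.2).
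* Neither number can be increased in general. When the normal matrix is constant, $\rho_0$ is attained by almost every system on a suitable line through any given system (Section 3 and Theorem 5.4).
* The Lorenz model treated in [2] attains $\rho_0$ whenever $0<b<2\sigma$ (Theorem 4.1).

Sections 2–4 contain the formulation and the examples. The general theorems are stated and proved in Section 5, which does not depend on Section 4.

## 2. A short review of the envelope equation

Let $D\subset\mathbb C^m$ be open and $X=(x,y)\in\mathbb C^m\times\mathbb C^l$. We consider the equation $\dot X=\mathbf F(X,t,\epsilon)$ given by

$$\dot x=\epsilon f(x,y,t,\epsilon),\qquad \dot y=A(x)y+\epsilon g(x,y,t,\epsilon).\tag{2.1}$$

The matrix $A$ is holomorphic on $D$. The function $F=(f,g)$ is continuous, $2\pi$-periodic in real $t$, and holomorphic in $(x,y,\epsilon)$ on a fixed neighborhood of $D\times\{0\}\times\{0\}$.

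Put $\mathbb I=\{0\}$ in the autonomous case, where we take $l\ge1$. Put $\mathbb I=\mathbb Z$ in the forced case, where $l=0$ is allowed. With $\lambda_j(a)$ the eigenvalues of $A(a)$, define

$$\Sigma(a)=\{\lambda_j(a)-ik:\ k\in\mathbb I\}\cup\{-ik:\ k\in\mathbb I,\ k\ne0\}.$$

Our only spectral assumption is that $0\notin\Sigma(a)$ for $a\in D$.

Neutral modes with integer frequencies are brought to the form (2.1) by a rotating frame. Unperturbed terms $O(y)$ in $\dot x$ and $O(y^2)$ in $\dot y$ are absorbed by the substitution $y=\epsilon(y_1+\tilde y)$, where $y_1$ is the periodic solution of $\partial_ty_1=Ay_1+g(x,0,t,0)$.

Following [2, 3], let $X(t;t_0)$ be the local solution with initial value $W(a(t_0),t_0)$, and let the amplitude obey the RG equation $\dot a=\epsilon R(a,\epsilon)$. Differentiating $X(t_0;t_0)=W$ shows that the envelope condition $\partial X/\partial t_0|_{t_0=t}=0$ is the vanishing of

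$$\mathcal E=\partial_tW+\epsilon(R\cdot\nabla)W-\mathbf F(W,t,\epsilon),\qquad\nabla=\partial/\partial a.\tag{2.2}$$

For any choice of $W$ and $R$, the envelope function $X_E(t)=W(a(t),t)$ satisfies $\dot X_E=\mathbf F(X_E,t,\epsilon)+\mathcal E$. We call $\mathcal E$ the residual.

Write $\langle\cdot\rangle$ for the time average. Let $\mathcal B$ be the space of continuous periodic $\mathbb C^{m+l}$-valued functions whose $x$-component has mean zero, with the supremum norm. In the autonomous case we keep only constant functions. Let $\Pi$ subtract the mean from the $x$-component, and put

$$B(a)=\big(\mathrm{diag}(0,A(a))-\partial_t\big)^{-1}:\mathcal B\to\mathcal B .$$

By variation of constants, $B(a)$ is compact and holomorphic in $a$. By Fourier expansion of its eigenfunctions, its nonzero spectrum is $\{1/\nu:\nu\in\Sigma(a)\}$.

We seek $W=(a,0)+\epsilon U$ with $U\in\mathcal B$, so that $a$ is the mean of $x$. Define $F_0=(f_0,g_0)$ and $F_1=(f_1,g_1)$ by

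$$F\big((a,0)+\epsilon U,t,\epsilon\big)+\big(0,[A(a+\epsilon U^x)-A(a)]U^y\big)=F_0(a,t)+\epsilon F_1(a,U,t,\epsilon).$$

Then $\mathcal E=0$ is equivalent to

$$R=R_0+\epsilon S,\qquad R_0=\langle f_0\rangle,\qquad S=\langle f_1\rangle,\tag{2.3}$$

$$U=-B\Pi F_0+\epsilon TU+\epsilon B\big[\epsilon(S\cdot\nabla)U-\Pi F_1\big],\qquad T=B\,(R_0\cdot\nabla).\tag{2.4}$$

These equations determine the formal series $W=\sum W_n\epsilon^n$ and $R=\sum R_n\epsilon^n$ uniquely, order by order. We denote by $\phi^s$ the flow of the first-order RG equation $da/ds=R_0(a)$.

The Borel transform of $Y=\sum_{n\ge0}Y_n\epsilon^n$ is

$$\hat Y(\zeta)=\sum_{n\ge1}Y_n\frac{\zeta^{n-1}}{(n-1)!},$$

the constant term being kept separately. Products of series without constant term become convolutions, and $\hat\epsilon=1$. We shall use two ways of summing $Y$:

$$Y^{[N]}=\sum_{n\le N}Y_n\epsilon^n,\qquad Y^{\rho}=Y_0+\int_0^\rho e^{-\zeta/\epsilon}\,\hat Y(\zeta)\,d\zeta .\tag{2.5}$$

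The second is the incomplete Laplace transform used in [10].

## 3. Complex slow time; a solvable example

Let $A$ be constant, $A\mathbf e=\lambda\mathbf e$, and let $\psi$ be a scalar holomorphic function. Consider

$$\dot x=\epsilon R_0(x),\qquad\dot y=Ay+\epsilon\psi(x)e^{ikt}\mathbf e .\tag{3.1}$$

Put $W=(a,\,c\,e^{ikt}\mathbf e)$ and $\nu=\lambda-ik$. The envelope equation becomes $(-\nu+\epsilon R_0\cdot\nabla)c=\epsilon\psi$, so that

$$c=-\sum_{n\ge0}\Big(\frac\epsilon\nu\Big)^{n+1}(R_0\cdot\nabla)^n\psi,\qquad\hat c(a,\zeta)=-\frac1\nu\,\psi\big(\phi^{\zeta/\nu}(a)\big).\tag{3.2}$$

Thus the Borel variable is a complex slow time, scaled by $\nu$.

The elements $-ik$ of $\Sigma$ act in the same way. Take

$$\dot x=\epsilon\big(1+\psi(x)e^{it}\big)R_0(x),\qquad\dot y=Ay.\tag{3.3}$$

By induction, $R=R_0$ and $W-(a,0)$ contains only positive harmonics. Its first harmonic is $(cR_0e^{it},0)$, where $(i+\epsilon R_0\cdot\nabla)c=\epsilon\psi$. This is (3.2) with $\nu=-i$.

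In a nonlinear system the modes are coupled, and the $\nu$ change along the flow. This leads to the following definition.

**Definition.** Let $K(a)$ be the closed convex hull of $\{0\}\cup\{1/\nu:\nu\in\Sigma(a)\}$. A *$\zeta$-path* is a Lipschitz curve $\gamma$ in $D$ such that

$$\gamma'(\tau)\in\zeta\,K(\gamma(\tau))\,R_0(\gamma(\tau))\quad\text{for almost every }\tau.\tag{3.4}$$

Let $\mathcal M$ be the set of $(a,\zeta)\in D\times\mathbb C$ for which all $\zeta$-paths from $a$ of duration at most 1 stay in one compact subset of $D$. Put

$$\rho_0(a)=\sup\{\rho:(a,\zeta)\in\mathcal M\text{ for all }|\zeta|\le\rho\},\qquad\rho_+(a)=\sup\{\rho>0:(a,\rho)\in\mathcal M\}.$$

The set $K(a)$ is compact and depends continuously on $a$ in the Hausdorff metric. Since it is convex and contains $0$, the set $\mathcal M$ is star-shaped in $\zeta$.

Two remarks show how the definition is used.

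(i) Suppose the eigenvalues are constant. A $\zeta$-path is then $\phi^{s(\tau)}(a)$ with $s'\in\zeta K$, so $s(\tau)\in\zeta K$ by convexity. All straight segments from $0$ in $\zeta K$ occur. Hence $(a,\zeta)\in\mathcal M$ exactly when $\phi^s(a)$ continues within $D$ to all $s\in\zeta K$. In particular,

$$\rho_0(a)=d\,s_*(a),\qquad d=\min_{\nu\in\Sigma}|\nu|,\tag{3.5}$$

where $s_*(a)$ is the radius of the largest disc about $s=0$ on which $\phi^s(a)$ exists in $D$.

(ii) No construction can give an exponent larger than $\min\rho_+$ in general. Take the autonomous system

$$\dot x=\epsilon,\qquad\dot y=iy+\epsilon\psi(x),\qquad\psi(x)=(1-e^{ix-s_0})^{-1},\quad s_0>0,$$

with $D$ the complement of the poles. Here $K$ is the segment from $0$ to $-i$, and $\min_{\mathbb R}\rho_+=s_0$. Let $y=h(x)$ be any $2\pi$-periodic $C^1$ curve, and let $\epsilon=1/n$. The $n$-th Fourier coefficient of the residual $\epsilon h'-ih-\epsilon\psi$ equals $-\epsilon e^{-s_0/\epsilon}$, whatever $h$ is.

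## 4. Nonlinear equations

We now apply Theorems 5.1 and 5.2 to two models.

### 4.1 The five-component model

After scaling, Lorenz's model of slow motion coupled to gravity waves [17] reads

$$\dot x_1=\epsilon(-x_2x_3+\epsilon\beta x_2y_2),\qquad\dot x_2=\epsilon(x_1x_3-\epsilon\beta x_1y_2),\qquad\dot x_3=-\epsilon x_1x_2,$$
$$\dot y_1=-y_2,\qquad\dot y_2=y_1+\beta x_1x_2 .$$

Using $y_1+\beta x_1x_2$ as a new variable gives (2.1), with $\Sigma=\{\pm i\}$.

The first-order RG equation has the periodic orbits $(k\,\mathrm{cn}\,s,\ k\,\mathrm{sn}\,s,\ \mathrm{dn}\,s)$, $0<k<1$. Their poles nearest the real axis lie on $\mathrm{Im}\,s=\pm\mathbf K'(k)$, where $\mathbf K'$ is the complementary complete elliptic integral. By (3.5) and Theorem 5.2, the truncated envelope has residual $O(e^{-\rho/\epsilon})$ near such an orbit for every $\rho<\mathbf K'(k)$. This is a rigorous upper bound corresponding to the formal analysis of [16].

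### 4.2 The Lorenz model

Consider

$$\dot X_1=\sigma(X_2-X_1),\qquad\dot X_2=rX_1-X_2-X_1X_3,\qquad\dot X_3=X_1X_2-bX_3 .$$

Put $\epsilon=r-1>0$, which is the square of the parameter used in [2]. The substitution $X_1=\sqrt\epsilon\,x$, $X_2=\sqrt\epsilon\,(x+\epsilon p)$, $X_3=\epsilon z$ gives

$$\dot x=\epsilon\sigma p,\qquad\dot p=-(1+\sigma)p+x(1-z),\qquad\dot z=-bz+x^2+\epsilon xp .\tag{4.1}$$

Subtracting $x^2/b$ from $z$ and $x(1-x^2/b)/(1+\sigma)$ from $p$ brings this to the form (2.1), with $D=\mathbb C$ and $\Sigma=\{-(1+\sigma),-b\}$. Set

$$\kappa=\frac\sigma{1+\sigma},\qquad d=\min(b,1+\sigma),\qquad w=\frac{a^2}b .$$

Then $R_0=\kappa a(1-w)$ is the amplitude equation found in [2], and

$$\phi^s(a)=a\,[w+(1-w)e^{-2\kappa s}]^{-1/2}.$$

Between the origin and the convecting state, that is for $0<a<\sqrt b$, formula (3.5) gives

$$\rho_0(a)=\frac d{2\kappa}\sqrt{\pi^2+\log^2(b/a^2-1)},\qquad\rho_*:=\min\rho_0=\frac{\pi d}{2\kappa}.\tag{4.2}$$

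At the two endpoints $\rho_0=\infty$.

**Theorem 4.1.** *Let $0<b<2\sigma$. For every closed interval $I\subset[0,\sqrt b]$ of positive length,*

$$\lim_{n\to\infty}\Big(\frac{\max_I|R_n|}{n!}\Big)^{1/n}=\frac1{\min_I\rho_0}.\tag{4.3}$$

*For almost every $a\in(0,\sqrt b)$, the radius of convergence of $\hat R(a,\cdot)$ equals $\rho_0(a)$. As $\epsilon\to0$, the least term is*

$$\inf_n\ \epsilon^n\max_{[0,\sqrt b]}|R_n|=\exp\big[-(\rho_*+o(1))/\epsilon\big].\tag{4.4}$$

*Proof.* Theorem 5.1 supplies the upper bounds. We obtain the lower bounds from the leading coefficients of the polynomials $R_n$.

Write the manifold as $p=a\,q(w)$, $z=z(w)$, so that $R=\sigma aq$. The envelope equation becomes

$$\epsilon\sigma q(q+2wq')=-(1+\sigma)q+1-z,\qquad2\epsilon\sigma wqz'=-bz+bw(1+\epsilon q).$$

By induction, $q_n$ and $z_n$ are polynomials in $w$ of degree at most $n+1$. Call their coefficients of $w^{n+1}$ respectively $-Q_{n+1}$ and $Z_{n+1}$. Put $Q(u)=\sum Q_nu^n$ and $\sum Z_nu^n=u+Y(u)$. The terms of top degree give

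$$(1+\sigma)Q=u+Y+\sigma Q^2+2\sigma uQQ',\qquad bY=(2\sigma-b)uQ+2\sigma uQY'.$$

Because $b<2\sigma$, all $Q_n$ and $Y_n$ are nonnegative, with $Q_1=1/(1+\sigma)$ and $Y_2>0$. Keeping a single term on a right-hand side, we find

$$bY_{n+1}\ge2\kappa nY_n,\qquad(1+\sigma)Q_{n+1}\ge2\kappa nQ_n,\qquad(1+\sigma)Q_n\ge Y_n .$$

Hence, for some $c>0$,

$$Q_{n+1}\ge c\,n!\,(2\kappa/d)^n.\tag{4.5}$$

Now put $a=\sqrt b\cos(\theta/2)$ with $0<\theta<\pi$. Then $w=(1+\tau)^2/(4\tau)$ with $\tau=e^{i\theta}$. Define

$$\ell_n(\theta)=\frac1n\log\frac{|R_n(a)|}{n!},\qquad\ell(\theta)=-\log\rho_0(a),$$

and denote the mean over $\theta$ by a bar. The function $\tau^{n+1}q_n(w)$ is a polynomial in $\tau$, with value $-4^{-n-1}Q_{n+1}$ at $\tau=0$. Jensen's inequality and (4.5) therefore give

$$\liminf\overline{\ell_n}\ge\log\frac\kappa{2d}.\tag{4.6}$$

On the unit circle, (4.2) reads $\rho_0=(2d/\kappa)\,|\mathrm{artanh}\,\tau|$. Inside the disc, the function

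$$\frac{\mathrm{artanh}\,\tau}{\tau}=\int_0^1\frac{du}{1-\tau^2u^2}$$

has real part at least $1/2$, equals 1 at the origin, and grows only logarithmically at $\tau=\pm1$. The logarithm of its modulus is thus harmonic, and has boundary mean zero by dominated convergence. Consequently

$$\overline\ell=\log\frac\kappa{2d},\tag{4.7}$$

which is exactly the lower bound in (4.6).

By Theorem 5.1, the $\ell_n$ are uniformly bounded above and $\limsup\ell_n\le\ell$. Dominated convergence gives $(\ell_n-\ell)^+\to0$ in $L^1$. Together with (4.6) and (4.7), this forces $\ell_n\to\ell$ in $L^1$.

It follows that $\liminf\max_I\ell_n\ge\max_I\ell$, and the uniform upper bound (5.1) completes the proof of (4.3). A subsequence converges almost everywhere, which gives the statement on radii. Finally, (4.4) follows from (4.3), since no $R_n$ vanishes identically and $\inf_n n!\,u^{-n}=e^{-u+o(u)}$ as $u\to\infty$. ∎

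For $\sigma=10$ and $b=8/3$ we have $\rho_*=22\pi/15$. By (4.4), two consecutive truncations can never both approximate the exact manifold on $[0,\sqrt b]$ with an exponent larger than $\rho_*$.

Resummation is not subject to this limit. Here $K=[-1/d,0]$, so for $\zeta>0$ the $\zeta$-paths follow the real flow backwards and remain in $[0,\sqrt b]$. Thus $\rho_+=\infty$ there, and $(W^\rho,R^\rho)$ has residual $O(e^{-\rho/\epsilon})$ for every $\rho$.

## 5. The basis of the exponential estimates for systems

We return to the general system (2.1). Throughout, $\mathcal C\subset D$ is compact, and all bounds are uniform in $t$.

**Theorem 5.1.** *The set $\mathcal M$ is open. The series $\hat W$ and $\hat R$ converge near $\zeta=0$ and extend holomorphically to $\mathcal M$. In particular, for $0<\rho<\min_{\mathcal C}\rho_0$,*

$$|W_n|+|R_n|\le C\,(n-1)!\,\rho^{-n}\quad\text{on }\mathcal C,\qquad n\ge1.\tag{5.1}$$

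**Theorem 5.2.** *For all sufficiently small $\epsilon>0$, the residual satisfies $|\mathcal E|\le Ce^{-\rho/\epsilon}$ on $\mathcal C$ in each of the following cases:*

*(a) $0<\rho<\min_{\mathcal C}\rho_+$, and the envelope is built from $W^\rho$ and $R^\rho$;*

*(b) $0<\rho<\min_{\mathcal C}\rho_0$, and the envelope is built from $W^{[N]}$ and $R^{[N]}$ with $N=\lfloor\rho/\epsilon\rfloor$.*

The reason why only $R_0$ matters can be seen in (2.4). A derivative along $R_0$ comes with one power of $\epsilon$, while every other derivative comes with two. We shall solve exactly for the first kind, and show that the second kind is a bounded perturbation in the Borel plane.

### 5.1 A family of domains

Fix $(a_0,\zeta_0)\in\mathcal M$, and use the maximum norm on vectors. Call a Lipschitz curve in $D$ *$\delta$-admissible* if its velocity lies within $\delta$ of $\zeta_0K(\gamma)R_0(\gamma)$ almost everywhere.

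For small $\delta>0$, all $\delta$-admissible curves from $a_0$ of duration at most $1+\delta$ stay in one compact subset of $D$. To see this, take a compact $\mathcal C_1\subset D$ whose interior contains all $\zeta_0$-paths from $a_0$ of duration at most 1. Suppose that $\delta_n$-admissible curves reach $\partial\mathcal C_1$ by time $1+\delta_n$, with $\delta_n\to0$, and stop them on first arrival. By the Arzelà–Ascoli theorem a subsequence converges uniformly. The right side of (3.4) is convex and continuous in $\gamma$, so difference quotients of the limit over short intervals lie arbitrarily near it. The limit is therefore a $\zeta_0$-path reaching $\partial\mathcal C_1$ by time 1, a contradiction.

Fix such a $\delta$. For $(a,\zeta)$ near $(a_0,\zeta_0)$, a short segment from $a_0$ to $a$ followed by a $\zeta$-path is $\delta$-admissible. Hence $\mathcal M$ is open.

For $0\le r\le1$, let $\Omega_r$ be the set reached from $a_0$ by $\delta$-admissible curves in time less than $1+\delta-r$. These sets are open, relatively compact in $D$, decreasing in $r$, and contain $a_0$. Since $0\in K$,

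$$a\in\Omega_r,\quad|a'-a|\le\delta(r-r')\quad\Longrightarrow\quad a'\in\Omega_{r'}\qquad(r'<r).\tag{5.2}$$

For $0<\eta<1$, introduce the following sets:

* $Z$ is the open $\eta$-neighborhood of the segment $[0,\zeta_0]$, and $Z'=(1+\eta)Z$;
* $K^\eta(a)$ is the closed $\eta$-neighborhood of $K(a)$;
* $P(a)=\{\zeta\beta+\xi:\ \zeta\in Z',\ \beta\in K^\eta(a),\ |\xi|\le\eta\}$.

Put $\zeta_1=\sup_{Z'}|\zeta|$.

Every $\omega\in P(a)$ lies within $O(\eta)$ of $\zeta_0K(a)$, uniformly for $a\in\Omega_0$. By uniform continuity of $K$, we can fix $\eta$ and $h_0>0$ so small that all the curves $\tau\mapsto\phi^{\tau\omega}(a)$, $0\le\tau\le h_0$, are $\delta$-admissible. Therefore

$$a\in\Omega_r,\quad0<r-r'\le h_0,\quad s\in(r-r')P(a)\quad\Longrightarrow\quad\phi^s(a)\in\Omega_{r'}.\tag{5.3}$$

### 5.2 The linear equation

**Lemma.** *Let $0\le r'<r\le1$, and let $v:\Omega_{r'}\to\mathcal B$ be bounded and holomorphic. Then $e^{\zeta T}v=\sum_k\zeta^kT^kv/k!$ extends holomorphically to $\Omega_r\times(r-r')Z'$. There it is bounded by $C\sup|v|$, with $C$ independent of $r$, $r'$ and $v$.*

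*Proof.* Suppose first that $h=r-r'\le h_0$. Fix $a\in\Omega_r$, and put

$$G(s)=v(\phi^s(a)),\qquad\Delta(s)=B(\phi^s(a))-B(a).$$

Along this orbit, $T$ acts as $(B(a)+\Delta(s))\partial_s$. By (5.3), $G$ is holomorphic near $hP(a)$ and bounded there by $\sup|v|$. On the same set, $\|\Delta\|\le Mh$ with $M$ uniform.

With the coefficient frozen, the evolution is

$$E_0(\zeta)G(s)=e^{\zeta B(a)\partial_s}G(s)=\frac1{2\pi i}\oint_{\partial K^\eta(a)}(\beta-B(a))^{-1}G(s+\zeta\beta)\,d\beta,$$

because the contour encloses the spectrum of $B(a)$. By compactness,

$$\frac1{2\pi}\oint\|(\beta-B(a))^{-1}\|\,|d\beta|\le C_1\qquad\text{for all }a\in\Omega_0.$$

Duhamel's formula gives, as an identity of power series in $\zeta$,

$$e^{\zeta T}v(a)=\sum_{n\ge0}\zeta^n\int E_0(\theta_0\zeta)\,\Delta\partial_s\,E_0(\theta_1\zeta)\cdots\Delta\partial_s\,E_0(\theta_n\zeta)\,G\,\Big|_{s=0}\,d\theta .\tag{5.4}$$

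The integral is over the simplex $\theta_j\ge0$, $\sum\theta_j=1$, of volume $1/n!$.

We estimate the terms as in Ovsyannikov's proof of the Cauchy–Kovalevskaya theorem. Write each of the $n$ derivatives as a Cauchy integral over a circle of radius $\eta h/n$. Each partial sum of the shifts $\theta_j\zeta\beta_j$ lies in $\zeta K^\eta(a)$, since $K^\eta(a)$ is convex and contains $0$. The circles add at most $\eta h$ in total. So for $\zeta\in hZ'$, the functions $G$ and $\Delta$ are evaluated only in $hP(a)$. The $n$-th term is therefore holomorphic on $hZ'$ and bounded by

$$(\zeta_1h)^n\,C_1^{n+1}(Mh)^n\Big(\frac n{\eta h}\Big)^n\frac{\sup|v|}{n!}\le C_1\Big(\frac{e\zeta_1C_1Mh}\eta\Big)^n\sup|v| .$$

After decreasing $h_0$, the sum is at most $2C_1\sup|v|$.

To see that the sum is jointly holomorphic in $(a,\zeta)$, map $hZ'$ conformally onto a disc, fixing $0$. The Taylor coefficients in the new variable are finite linear combinations of the holomorphic functions $T^kv(a)$. The uniform bound makes the Taylor series converge locally uniformly.

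For general $r-r'$, divide $[r',r]$ into $n_0=\lceil1/h_0\rceil$ equal parts and use $e^{\zeta T}=(e^{\zeta T/n_0})^{n_0}$. This gives the lemma with $C=(2C_1)^{n_0}$. ∎

### 5.3 Proof of Theorem 5.1

Put $U=U_0+V$, where $U_0=-B\Pi F_0$, and let $\mathcal G=\epsilon(1-\epsilon T)^{-1}B$. Equation (2.4) becomes

$$V=\mathcal G\,\Phi(V)+\epsilon\,\mathcal G\big[(S\cdot\nabla)V\big],\qquad\Phi(V)=\big((R_0+\epsilon S)\cdot\nabla\big)U_0-\Pi F_1,\tag{5.5}$$

where $S$ and $F_1$ are evaluated at $U_0+V$.

We solve (5.5) in an exponentially weighted convolution algebra, a standard device in Borel summation [18]. Let

$$\mathcal U=\bigcup_{0<r\le1}\Omega_r\times rZ .$$

This set is open, is star-shaped in $\zeta$, and contains $(a_0,\zeta_0)$. For a large parameter $\Lambda$, put

$$\chi(r)=\frac{e^{\Lambda r}}{1+\Lambda^2r^2}\ge1,\qquad\alpha=\frac{4\pi\zeta_1}\Lambda .$$

Splitting the convolution integral at $r/2$ gives

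$$\zeta_1\int_0^r\chi(r')\,dr'\le\zeta_1\int_0^r\chi(r')\chi(r-r')\,dr'\le\alpha\chi(r).\tag{5.6}$$

Consider series $Y$ for which $Y_0$ is bounded and holomorphic on $\Omega_0$, and $\hat Y$ is bounded and holomorphic on $\mathcal U$. Their values are continuous periodic functions of $t$. Define

$$|\hat Y|_r=\sup_{\Omega_r\times rZ}|\hat Y|,\qquad\|Y\|=\sup_{\Omega_0}|Y_0|+\alpha\sup_{0<r\le1}\frac{|\hat Y|_r}{\chi(r)} .$$

Since the $\Omega_r$ decrease,

$$|\hat X*\hat Y|_r\le\zeta_1\int_0^r|\hat X|_{r'}|\hat Y|_{r-r'}\,dr'.$$

By (5.6), the scalar series form a Banach algebra, and $\|\epsilon\|\le\alpha$. In what follows, constants are independent of $\Lambda$.

We claim that, for $\mathcal B$-valued $Y$ and $V$ with $V_0=0$, and for $S$ independent of $t$,

$$\|\mathcal GY\|\le C\alpha\|Y\|,\qquad\big\|\epsilon\,\mathcal G[(S\cdot\nabla)V]\big\|\le C\alpha\|S\|\,\|V\| .\tag{5.7}$$

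At $a\in\Omega_r$ and $\zeta=r\omega$ with $\omega\in Z$, the Borel transform of $\mathcal GY$ is

$$e^{\zeta T}BY_0+\omega\int_0^re^{(r-r')\omega T}B\hat Y(\cdot,r'\omega)\,dr' .$$

By the Lemma, it is bounded by $C\sup|Y_0|+C\zeta_1\int_0^r|\hat Y|_{r'}\,dr'$. By (5.6) this is at most $C\|Y\|\chi(r)$, which proves the first inequality.

For the second, put $Y=(S\cdot\nabla)V$. The Borel transform of $\epsilon\mathcal GY$ is

$$\omega\int_0^rE\big((r-r')\omega\big)B\hat Y(\cdot,r'\omega)\,dr',\qquad E(\zeta)=\int_0^\zeta e^{\zeta'T}d\zeta' .\tag{5.8}$$

Let $r''=r'+\eta(r-r')/(1+\eta)$, so that $(r-r')Z=(r-r'')Z'$. Cauchy's estimate, (5.2) and (5.6) give

$$\sup_{\Omega_{r''}\times r'Z}|\hat Y|\le\frac C{r-r'}\,\|S\|\,\|V\|\,\frac{\chi(r')}\alpha .$$

By the Lemma, $E((r-r')\omega)$ maps bounded functions on $\Omega_{r''}$ to bounded functions on $\Omega_r$ with norm at most $C(r-r')$. The two factors $r-r'$ cancel. By (5.6), the integral (5.8) is at most $C\|S\|\|V\|\chi(r)$, as claimed.

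Both transforms are holomorphic on $\mathcal U$. Indeed, after the substitution $r'=\theta r$, the integrands are uniformly bounded holomorphic functions on $\Omega_r\times rZ$. The results for different $r$ agree, because they have the same Taylor series at $\zeta=0$.

The function $F_1(a,U_0+V,t,\epsilon)$ is bounded and holomorphic for $a\in\Omega_0$, $|V|\le2$ and $|\epsilon|\le\epsilon_1$, if $\epsilon_1$ is small. Its Taylor series in $(V,\epsilon)$ therefore converges in the algebra when $\|V\|\le1$ and $\alpha\le\epsilon_1/2$. Hence $S(V)$ and $\Phi(V)$ are bounded and Lipschitz on that ball, uniformly in $\Lambda$.

By (5.7), the right side of (5.5) has norm and Lipschitz constant $O(\alpha)$ on $\{V_0=0,\ \|V\|\le1\}$. For large $\Lambda$ it is a contraction. Its fixed point solves (5.5) as a formal series, so it is the unique formal solution.

Thus $\hat W$ and $\hat R$ are holomorphic on $\mathcal U$. The extensions obtained from different $(a_0,\zeta_0)$ agree, since all are radial continuations from $\zeta=0$. Cauchy's inequality gives (5.1). ∎

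### 5.4 Proof of Theorem 5.2

Put $J=\mathbf F(W,t,\epsilon)-\epsilon(R\cdot\nabla)W$, so that formally $\partial_tW=J$. Expanding $\mathbf F$ in powers of $W-(a,0)$ and $\epsilon$ expresses $\hat J$ as a series of convolutions. An $n$-fold convolution of functions bounded by $M$ is at most

$$M^n|\zeta|^{n-1}/(n-1)! .\tag{5.9}$$

So the series converges locally uniformly on $\mathcal M$. Continuing the identity $\hat W(t)-\hat W(0)=\int_0^t\hat J\,dt'$ shows that $\partial_t\hat W=\hat J$ on $\mathcal M$.

(a) Replace $\hat W$, $\partial_t\hat W$, $\nabla\hat W$ and $\hat R$ by zero for $\zeta>\rho$. From these cut-off functions form $\partial_t\hat W-\hat J$ on $[0,\infty)$, using the same convolution series.

By (5.9), the result is bounded by $Ce^{C\zeta}$ on $\mathcal C$. It vanishes on $[0,\rho]$, because a convolution at $\zeta$ involves only values on $[0,\zeta]$. Its Laplace transform is the residual of $(W^\rho,R^\rho)$. Hence

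$$|\mathcal E|\le C\int_\rho^\infty e^{(C-1/\epsilon)\zeta}\,d\zeta=O(e^{-\rho/\epsilon}).$$

(b) Choose $\rho'$ with $\rho<\rho'<\min_{\mathcal C}\rho_0$. Let $Y$ be any of $W$, $\partial_tW$, $\nabla W$, $R$, so that $|Y_n|\le C(n-1)!\,\rho'^{-n}$. Substituting $\zeta=\rho u$ and using $u\le e^{u-1}$, we find

$$\int_\rho^\infty e^{-\zeta/\epsilon}\zeta^{n-1}d\zeta\le\rho^ne^{-\rho/\epsilon}\quad(n\le N),\qquad\int_0^\rho e^{-\zeta/\epsilon}\zeta^{n-1}d\zeta\le e\,\rho^ne^{-\rho/\epsilon}\quad(n>N).$$

Therefore $|Y^{[N]}-Y^\rho|\le Ce^{-\rho/\epsilon}\sum_n(\rho/\rho')^n$. The residual (2.2) is Lipschitz in these four quantities, so (b) follows from (a). ∎

When the fast modes do not grow, the residual controls the actual error.

**Corollary 5.3.** *In the setting of Theorem 5.2, let the system be real, let $\mathcal C\subset\mathbb R^m$, and suppose $y\cdot A(x)y\le0$ for real $y$ and real $x$ near $\mathcal C$. There is $L>0$ with the following property. For $0<\rho'<\rho$ and small $\epsilon$, the exact solution with $X(0)=X_E(0)$ satisfies*

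$$|X(t)-X_E(t)|\le C\epsilon^{-1}e^{-\rho'/\epsilon}\qquad\text{for }0\le t\le\frac{\rho-\rho'}{L\epsilon^2},$$

*as long as $a(t)$ remains in $\mathcal C$.*

*Proof.* Write $A(x)y-A(x_E)y_E=A(x)(y-y_E)+[A(x)-A(x_E)]y_E$, and note that $y_E=O(\epsilon)$. While the Euclidean distance $u=|X-X_E|$ is small, it obeys $\dot u\le L\epsilon u+Ce^{-\rho/\epsilon}$. Gronwall's inequality gives the bound, and shows that $u$ stays small. ∎

### 5.5 Attainment of the bound

The use of potential theory to spread divergence along a family goes back to Il'yashenko and Pérez-Marco [19]. Since our upper bound does not depend on the parameter of the family, it gives here the exact rate.

**Theorem 5.4.** *Let $A$ be constant, let $D$ be a domain of holomorphy, and suppose $\rho_0(a)<\infty$. For every $F$ there is $\tilde F$ such that all the systems with perturbation $F+\mu\tilde F$, $\mu\in\mathbb C$, have the same $R_0$, and for almost every $\mu$ the radius of convergence of $\hat W(a,\cdot)$ is exactly $\rho_0(a)$.*

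*Proof.* The image of the disc $|s|<s_*(a)$ under $s\mapsto\phi^s(a)$ is not relatively compact in $D$, for otherwise the solution would continue to a larger disc. By the Cartan–Thullen theorem, some holomorphic function $\psi$ on $D$ is unbounded on this image.

Choose $\nu\in\Sigma$ with $|\nu|=d$, and let $F^*$ be the perturbation in the corresponding example (3.1) or (3.3). By (3.2), (3.5) and Theorem 5.1, its radius is exactly $\rho_0(a)$. Put $\tilde F=F^*-F$.

The coefficients $W_n$ are polynomials in $\mu$, so the functions

$$\ell_n(\mu)=\frac1n\log\frac{\sup_t|W_n(a,t;\mu)|}{n!}$$

are subharmonic. Apply Theorem 5.1 with $\mu$ adjoined as a slow variable obeying $\dot\mu=0$. It shows that the $\ell_n$ are locally uniformly bounded above, and that $\ell=\limsup\ell_n\le-\log\rho_0(a)$.

By the Brelot–Cartan theorem [20, §3.4], the upper semicontinuous regularization $\ell^*$ of such a limit superior is subharmonic and equals $\ell$ almost everywhere. Being bounded above on $\mathbb C$, it is constant. Since $\ell(1)=-\log\rho_0(a)$, the constant is $-\log\rho_0(a)$. ∎

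## 6. Concluding remarks

The first-order RG equation, continued to complex time, controls the size of all later corrections. It gives the exponent $\rho_0$ for the truncated envelope and the exponent $\rho_+\ge\rho_0$ for the resummed one.

When there are no normal modes, $K$ is the segment $[-i,i]$, and $\rho_+$ is the imaginary-time exponent that underlies Treschev's method [11]. In that case our contribution is to reach it from the perturbation coefficients, and to find the sharp growth rate of those coefficients. We know of no earlier determination of either exponent for general systems with normal modes and several slow variables, nor of the rate (4.3). Late coefficients of center manifolds at a saddle-node point itself are studied in [21].

The results have three limitations. The prefactors and the range of $\epsilon$ are not made explicit. We have not proved that the bounds are attained when the eigenvalues vary with $a$. Quasi-periodic forcing is not covered, since small divisors make $K$ unbounded.
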